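\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\bdn}{bdn}
\DeclareMathOperator{\dprk}{dp-rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Th}{Th}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\begin{document}

\title[Topological lower bounds for dp-rank]{Topological lower bounds for the dp-rank and burden of ordered Abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Dolich and Goodrick that an expansion of a divisible ordered Abelian group of dp-rank $2$ defines sets of at most one of three kinds: infinite discrete sets, Cantor-like sets, and sets which are dense and codense in an interval (Corollary~\ref{trichotomy}). This follows from a lower bound for the dp-rank in terms of three topological invariants, which holds in every finite rank and does not require divisibility (Theorem~\ref{main}). There is a similar bound for burden. In the last section we show that all values allowed by these bounds occur (Theorem~\ref{classification}). In particular, in burden $2$ a Cantor-like set and a dense-codense set can be definable together.
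\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the way in which the dp-rank of an expansion of an ordered Abelian group (OAG) restricts the topology of its definable sets. The restriction is most severe in rank $1$. By results of Goodrick \cite{Goodrick} and Simon \cite{Simon}, if the group is divisible and the expansion is dp-minimal, then every infinite definable subset of the group has interior. In higher rank there are three basic ways for this to fail. A definable set may be:
\begin{enumerate}
\item infinite and discrete, as $\Z$ is in $\langle \R;<,+,\Z\rangle$;
\item dense and codense in an interval, as $\Q$ is in $\langle \R;<,+,\Q\rangle$; or
\item \emph{Cantor-like}, that is, nonempty, closed, nowhere dense and without isolated points.
\end{enumerate}
The two structures just named have dp-rank $2$, while $\langle \R;<,+,\Z,\Q\rangle$ has dp-rank $3$ \cite{DGstrong}.

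Dolich and Goodrick \cite{DG} conjectured that an expansion of a divisible OAG of dp-rank $2$ defines sets of at most one of these kinds. They proved that (1) excludes (2) and (3) \cite[Theorem~2.9]{DG}, and they asked whether (2) and (3) can occur together in dp-rank $2$ or in burden $2$ \cite[Question~2.27]{DG}. The conjecture was known under extra hypotheses which rule out (3) altogether: definable completeness \cite[Theorem~2.5]{DG} and, more generally, the absence of definable valuational cuts (Fujita \cite{Fujita}).

We prove the conjecture in full, as one case of an inequality. To a saturated expansion $\mc R$ of a densely ordered Abelian group we attach three numbers. The first, $h$, is the greatest length of a chain of nonempty closed definable subsets of $R$, each nowhere dense in the next. Always $h\geq 1$, and a Cantor-like set gives $h\geq2$. The second, $d$, is the greatest burden of a discrete definable subset of $R$. If $R$ is divisible, the third number $w$ is $1$ when a definable subset of some $R^m$ is dense and codense in a box, and $0$ otherwise. If $R$ is not divisible, sets which come from cosets of the groups $nR^m$ are not counted in $w$. Theorem~\ref{main} says that
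\[
\dprk(\mc R)\geq h+d+w\qquad\text{and}\qquad \bdn(\mc R)\geq h+d .
\]
Thus a divisible group with definable sets of $k$ of the three kinds has dp-rank at least $k+1$ (Corollary~\ref{trichotomy}). The theorem also says that when $\bdn(\mc R)=h+d$, the translates of any subset of $R$ which witnesses $w=1$ have the independence property. This extends \cite[Theorem~2.26]{DG}, which treats divisible groups of burden $2$ with an infinite discrete definable set.

The terms $h$ and $d$ are handled by adapting known constructions of inp-patterns from \cite{Goodrick,Simon,DG}; nested patterns of arbitrary depth also appear in \cite{DGstrong,Fujita}. The main new step is the one for $w$. The proofs in \cite{DG} pass to an interval of burden $1$, and there is no such interval once a Cantor-like set is definable. We show instead that a dense-codense set can be used to add a row to \emph{any} pattern of open sets (Lemma~\ref{extra_row} and Proposition~\ref{key}). The idea of finishing with a finite-index subgroup of a small convex subgroup goes back to Simon \cite[Theorem~3.6]{Simon}. For the dp-minimal case without divisibility, see Simon and Walsberg \cite{SW}.

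Section~2 contains the proof of the inequalities. In Section~3 we show that they are the only constraints, even for divisible groups: every triple $(h,d,w)$ occurs in every finite dp-rank $n\geq h+d+w$ and in every finite burden $n\geq h+d$. So the answer to the question of Dolich and Goodrick is no for dp-rank $2$ and yes for burden $2$.

For related work in the definably complete setting, see \cite{DGdiscrete} on the arithmetic of discrete sets and \cite{AG} on open cores.

\subsection{Notation and basic definitions}

Parameters are allowed in definable sets, and single letters may denote finite tuples. All OAGs are nontrivial and densely ordered. We give $R$ the order topology and $R^m$ the product topology. A \emph{box} is a product of $m$ nonempty bounded open intervals, and $O_\epsilon$ is the box $(-\epsilon,\epsilon)^m$. Numbered references to \cite{DG} are to its arXiv version.

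\begin{definition}
An \emph{inp-pattern of depth $r$} in a definable set $X$ consists of $r$ rows of formulas $\{\varphi_i(x;b_{i,j}):j<\omega\}$, for $1\leq i\leq r$, such that each row is $k$-inconsistent for some $k$, and for every $\eta\in\omega^r$ the \emph{path} $\{\varphi_i(x;b_{i,\eta(i)}):1\leq i\leq r\}$ is consistent with $x\in X$. The \emph{burden} $\bdn(X)$ is the supremum of the depths of such patterns.

The \emph{dp-rank} of $X$ is at most $n$ if the following holds in a saturated model, after naming parameters which define $X$: for any $a\in X$ and any $n+1$ mutually indiscernible sequences, one of the sequences is indiscernible over $a$. Equivalently, there is no ict-pattern of depth $n+1$ in $X$ \cite[Chapter~4]{Guide}.

The burden and dp-rank of a structure are those of its universe.
\end{definition}

We use the following standard facts, for which see \cite{Adler,Chernikov,Guide}. Part (2) is from \cite{KOU}.

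\begin{fact}\label{basic}
\begin{enumerate}
\item A structure of finite dp-rank is NIP. In an NIP structure, dp-rank and burden agree.
\item $\dprk(X\times Y)\leq\dprk(X)+\dprk(Y)$.
\item $\bdn(X\times Y)\geq \bdn(X)+\bdn(Y)$ for nonempty $X$ and $Y$, and $\bdn(X\cup Y)=\max(\bdn(X),\bdn(Y))$. The rows of an inp-pattern may be taken to be mutually indiscernible and indexed by $\Q$.
\item Boolean combinations of NIP formulas are NIP. If $\theta(x;y)$ is NIP and $(b_j)_{j<\omega}$ is indiscernible over the parameters of $\theta$, then the truth value of $\theta(a;b_j)$ is eventually constant for each $a$.
\end{enumerate}
\end{fact}

\begin{definition}
A \emph{chain of length $r$} in $R^m$ is a sequence $C_0\subseteq\dots\subseteq C_r$ of nonempty closed definable subsets of $R^m$ such that $C_{i-1}$ has empty interior in $C_i$ for $1\leq i\leq r$.
\end{definition}

\begin{definition}
A set $X\subseteq R^m$ is \emph{generically periodic} if there is $n\geq1$ such that every box contains a box $J$ with the following property: if $x,x'\in J$ and $x-x'\in nR^m$, then $x\in X\Leftrightarrow x'\in X$.
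\end{definition}

If $R$ is divisible, then $X$ is generically periodic exactly when there is no box in which it is dense and codense. For other groups the cosets of $nR^m$ have to be allowed for. For instance, $\langle\Z_{(2)};<,+\rangle$ is dp-minimal \cite[Proposition~5.1]{JSW} and defines the dense-codense set $2\Z_{(2)}$.

\begin{definition}
Let $\mc R$ be an $\omega$-saturated expansion of an OAG. Its \emph{invariants} are the following.
\begin{itemize}
\item $h(\mc R)$ is the supremum of the lengths of chains in $R$.
\item $d(\mc R)$ is the supremum of the burdens of discrete definable subsets of $R$.
\item $w(\mc R)=0$ if every definable subset of every $R^m$ is generically periodic, and $w(\mc R)=1$ otherwise.
\end{itemize}
They depend only on $\Th(\mc R)$. The invariants of an arbitrary expansion of an OAG are those of its $\omega$-saturated elementary extensions.
\end{definition}

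When finite, $h(\mc R)$ is the topological rank of $R$ introduced by Pillay \cite{Pillay}. The chain $\{0\}\subseteq R$ shows that $h(\mc R)\geq1$. A definable set has positive burden if and only if it is infinite, so $d(\mc R)=0$ means that all discrete definable subsets of $R$ are finite.

\section{Topological lower bounds in OAGs of finite burden}

Our standing assumptions in this section are as follows:
\begin{itemize}
\item $\mc R=\langle R;<,+,\ldots\rangle$ is a sufficiently saturated expansion of an OAG, which need not be divisible or definably complete;
\item $m\geq1$ is fixed, and the variable $x$ ranges over $R^m$.
\end{itemize}
By saturation, any countably many positive elements of $R$ have a positive lower bound. In particular, every $O_\epsilon$ contains $V^m$ for some nonzero convex subgroup $V$ of $R$, namely $V=\{a\in R: n|a|<\epsilon\text{ for all }n\geq 1\}$.

We first turn chains into patterns of open sets. The case $r=2$ is essentially the argument that inp-minimal groups define no Cantor-like sets \cite{Goodrick,Simon}.

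\begin{lem}\label{open_pattern}
Suppose that there is a chain of length $r$ in $R^m$. Then in every box $I$ there is an inp-pattern of depth $r$ all of whose formulas define open sets.
\end{lem}

\begin{proof}
Let $C_0\subseteq\dots\subseteq C_r$ be the chain. After translating it we may assume that $C_0$ meets $I$. For $C\subseteq R^m$ and $\epsilon>0$ put $C[\epsilon]=C+O_\epsilon$. This set is open, and its closure is contained in $C[2\epsilon]$.

By induction on $i\leq r$ we construct rows $(U_{i,j})_{j<\omega}$ of pairwise disjoint, uniformly definable open sets, such that for every $\eta\in\omega^i$ the open set
\[
W_\eta=I\cap U_{1,\eta(1)}\cap\dots\cap U_{i,\eta(i)}
\]
meets $C_i$. For $i=0$ this just says that $I$ meets $C_0$.

Suppose that the first $i-1$ rows are given. For each $\eta\in\omega^{i-1}$ pick $p_\eta\in W_\eta\cap C_{i-1}$. There are only countably many $\eta$, so there is $\beta_0>0$ with $p_\eta+O_{\beta_0}\subseteq W_\eta$ for all $\eta$. Given $\beta_j$, use that $C_{i-1}$ has empty interior in $C_i$ to pick
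\[
q_{\eta,j}\in (p_\eta+O_{\beta_j})\cap(C_i\setminus C_{i-1})
\]
for each $\eta$. Since $C_{i-1}$ is closed, there is a positive $\beta_{j+1}<\beta_j$ such that no $q_{\eta,j}$ lies in $C_{i-1}[2\beta_{j+1}]$. Put
\[
U_{i,j}=C_{i-1}[\beta_j]\setminus\cl(C_{i-1}[\beta_{j+1}]).
\]
These sets are open and pairwise disjoint, and $q_{\eta,j}\in W_\eta\cap U_{i,j}\cap C_i$.
\end{proof}

The next lemma combines the arguments of \cite[Lemmas~2.2 and~3.14]{DG}.

\begin{lem}\label{discrete_rows}
Let $r,e<\omega$. Suppose that every box in $R^m$ has burden at least $r$, and that some discrete definable $D\subseteq R^m$ has burden at least $e$. Then $\bdn(R^m)\geq r+e$.
\end{lem}

\begin{proof}
We may assume $e\geq1$. Take an inp-pattern $\varphi_i(x;b_{i,j})$ of depth $e$ in $D$, and let $p_\eta\in D$ realize the path $\eta\in\omega^e$. Choose $\epsilon>0$ such that $D\cap(p_\eta+O_{2\epsilon})=\{p_\eta\}$ for all $\eta$. Take an inp-pattern $\psi_i(x;c_{i,j})$ of depth $r$ in $O_\epsilon$, and let $u_\nu\in O_\epsilon$ realize the path $\nu\in\omega^r$.

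If there is exactly one $p\in D$ with $x-p\in O_\epsilon$, call it $\rho(x)$. Consider the $e+r$ rows
\[
\varphi_i(\rho(x);b_{i,j})\qquad\text{and}\qquad\psi_i(x-\rho(x);c_{i,j}),
\]
where each formula also asserts that $\rho(x)$ is defined. Each row is the preimage of a $k$-inconsistent row under a partial function, so it is $k$-inconsistent. Since $\rho(p_\eta+u_\nu)=p_\eta$, the point $p_\eta+u_\nu$ realizes the path $(\eta,\nu)$.
\end{proof}

We now isolate what is needed to add a row to a pattern of open sets. A family of pairwise disjoint dense sets would do, but less is enough, because the new row may be chosen after the open sets.

\begin{definition}
A formula $\theta(x;y)$, possibly with parameters, is \emph{pervasive} on a box $I$ if for every $\ell$ and all boxes $J_1,\dots,J_k\subseteq I$ there are $b_1,\dots,b_\ell$ such that, whenever $i<j$, the formula
\[
\neg[\theta(x;b_i)\leftrightarrow\theta(x;b_j)]
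\]
has a solution in each of $J_1,\dots,J_k$.
\end{definition}

\begin{lem}\label{extra_row}
Suppose that there is a chain of length $r$ in $R^m$, and that some NIP formula is pervasive on some box. Then every box in $R^m$ has burden at least $r+1$.
\end{lem}

\begin{proof}
Let $\theta(x;y)$ be NIP and pervasive on $I_0$. Every box contains a translate of a subbox of $I_0$, so it suffices to treat a box $I\subseteq I_0$. Take the pattern in $I$ given by Lemma~\ref{open_pattern}. For $\eta\in\omega^r$, the set $W_\eta$ of points of $I$ which realize the path $\eta$ is nonempty and open, so it contains a box. By pervasiveness and compactness there is a sequence $(b_j)_{j<\omega}$ such that
\[
x\in W_\eta\ \wedge\ \neg[\theta(x;b_i)\leftrightarrow\theta(x;b_j)]
\]
is consistent for all $\eta$ and all $i<j$. By Ramsey's theorem and compactness, we may take this sequence to be indiscernible over the parameters of $\theta$ and of the sets $W_\eta$. The row
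\[
\{\neg[\theta(x;b_{2j})\leftrightarrow\theta(x;b_{2j+1})]:j<\omega\}
\]
is inconsistent by Fact~\ref{basic}(4), so by indiscernibility it is $k$-inconsistent for some $k$. Each of its formulas is consistent with each $W_\eta$. Adding it to the pattern gives an inp-pattern of depth $r+1$ in $I$.
\end{proof}

The following proposition is the main step. It makes no assumption on the rank of $\mc R$.

\begin{prop}\label{key}
Let $X\subseteq R^m$ be definable and not generically periodic. Then there is a box on which either the formula $x+y\in X$ is pervasive or, for some finite $F\subseteq R^m$, the formula
\[
\theta_F(x;y,z):=\bigwedge_{b\in F}\left[\,x+y+b\in X\leftrightarrow x+z+b\in X\,\right]
\]
is pervasive.
\end{prop}

\begin{proof}
For finite $F\subseteq R^m$, write $x\equiv_Fx'$ if $x+b\in X\Leftrightarrow x'+b\in X$ for all $b\in F$. We call the finitely many classes of $\equiv_F$ the \emph{$F$-atoms}. Note that $\theta_F(x;y,z)$ says that $x+y\equiv_Fx+z$. A set which is not dense in a box misses a subbox. Applying this to the atoms one at a time, we obtain:
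\begin{itemize}
\item[$(*)$] For each finite $F$, every box contains a box $J$ such that all $F$-atoms which meet $J$ are dense in $J$.
\end{itemize}

\emph{Case 1: for every $\ell$ there are a finite set $F_\ell$ and a box $I_\ell$ in which at least $2^\ell$ of the $F_\ell$-atoms are dense.}

Translating $F_\ell$ translates its atoms, so we may assume that $0\in I_\ell$ for all $\ell$. By saturation there is a box $I$ contained in every $I_\ell$. Let $Y_\ell$ be the union of the $F_\ell$-atoms which are dense in $I$. The sets $(X-b)\cap Y_\ell$ with $b\in F_\ell$ separate at least $2^\ell$ atoms from each other, so at least $\ell$ of these sets are distinct. The symmetric difference of two distinct ones contains an atom which is dense in $I$. Hence $x+y\in X$ is pervasive on $I$.

\medskip

\emph{Case 2: otherwise.}

There is then a greatest $N$ such that, for some finite $F$ and some box $I$, there are $N$ different $F$-atoms which are dense in $I$. Fix such $F$ and $I$. By $(*)$ and the maximality of $N$, we may shrink $I$ so that no other $F$-atom meets it. Thus $\equiv_F$ has exactly $N$ classes on every subbox of $I$. We will show that $\theta_F$ is pervasive on $I$.

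\begin{claim}\label{no_refinement}
If $F'\supseteq F$ is finite, then every box $J\subseteq I$ contains a box on which $\equiv_F$ and $\equiv_{F'}$ coincide.
\end{claim}

\begin{proof}
By $(*)$ and the maximality of $N$, there is a box $J'\subseteq J$ on which $\equiv_{F'}$ has at most $N$ classes. It refines $\equiv_F$, which has $N$ classes on $J'$.
\end{proof}

\begin{claim}\label{transport}
If $J$ and $J+g$ are boxes contained in $I$, then there is a box $J'\subseteq J$ such that for all $x,x'\in J'$,
\[
x\equiv_Fx'\iff x+g\equiv_Fx'+g .
\]
\end{claim}

\begin{proof}
Claim~\ref{no_refinement} with $F'=F\cup(F+g)$ gives a box $J'\subseteq J$ on which the left side implies the right side. Both sides define equivalence relations with exactly $N$ classes on $J'$, because $J'$ and $J'+g$ are subboxes of $I$. So the two relations coincide.
\end{proof}

\begin{claim}\label{not_periodic}
There are no box $J_0\subseteq I$ and $n\geq1$ such that $x\equiv_Fx'$ for all $x,x'\in J_0$ with $x-x'\in nR^m$.
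\end{claim}

\begin{proof}
Suppose that $J_0$ and $n$ exist, and let $J$ be any box in $R^m$. Choose $g$ such that $J_0\cap(J-g)$ is nonempty, and hence a box. By Claim~\ref{no_refinement} with $F'=F\cup\{g\}$, it contains a box $J'$ on which $x\equiv_Fx'$ implies $x+g\in X\Leftrightarrow x'+g\in X$. So on the box $J'+g\subseteq J$, membership in $X$ depends only on the coset modulo $nR^m$. As $J$ was arbitrary, $X$ is generically periodic, contrary to hypothesis.
\end{proof}

Now let $\ell$ and boxes $J_1,\dots,J_k\subseteq I$ be given. Choose a box $J\subseteq I$ and elements $g_1,\dots,g_k$ such that $J+g_s\subseteq J_s$ for each $s$. Applying Claim~\ref{transport} $k$ times, shrink $J$ so that
\begin{equation}\label{same}
x\equiv_Fx'\iff x+g_s\equiv_Fx'+g_s\qquad(x,x'\in J,\ 1\leq s\leq k).
\end{equation}
Pick $a\in J$ and a nonzero convex subgroup $V$ of $R$ such that $a+H\subseteq J$, where $H=V^m$. For $t\in H$, let $c_t$ be the function on $H$ which sends $y$ to the $F$-atom of $a+t+y$. The functions $c_t$ form the orbit of $c_0$ under the action of $H$ by translation.

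This orbit is infinite. Indeed, suppose that it has $n$ elements. Then the stabilizer of $c_0$ has index $n$ in $H$, so it contains $nH$. Since $V$ is convex, $nH=H\cap nR^m$. So any two points of $a+H$ which are congruent modulo $nR^m$ lie in the same $F$-atom. As $a+H$ contains a box, this contradicts Claim~\ref{not_periodic}.

There are finitely many $F$-atoms, so each equivalence relation on $H$ is the kernel of only finitely many of the functions $c_t$. Hence infinitely many of the kernels
\[
E_t=\{(y,z)\in H^2:\theta_F(a+t;y,z)\}\qquad(t\in H)
\]
are distinct. It follows that infinitely many of the sets
\[
S_{y,z}=\{t\in H:\theta_F(a+t;y,z)\}\qquad(y,z\in H)
\]
are distinct, since $E_t$ is determined by which of these sets contain $t$. Choose pairs $(y_1,z_1),\dots,(y_\ell,z_\ell)\in H^2$ which give distinct sets.

Let $i<j$, and take $t$ in the symmetric difference of $S_{y_i,z_i}$ and $S_{y_j,z_j}$. For $y,z\in H$ the points $a+t+y$ and $a+t+z$ lie in $J$, so \eqref{same} gives
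\[
\theta_F(a+t+g_s;y,z)\iff\theta_F(a+t;y,z).
\]
Therefore, for each $s$, the point $a+t+g_s\in J_s$ satisfies exactly one of $\theta_F(x;y_i,z_i)$ and $\theta_F(x;y_j,z_j)$. So $\theta_F$ is pervasive on $I$.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{main}
Let $\mc R$ be an expansion of a densely ordered Abelian group, of finite burden and with invariants $h$, $d$, $w$. Then:
\begin{enumerate}
\item $\bdn(\mc R)\geq h+d$;
\item $\dprk(\mc R)\geq h+d+w$;
\item if $\bdn(\mc R)=h+d$ and $X\subseteq R$ is definable and not generically periodic, then the formula $x+y\in X$ has the independence property.
\end{enumerate}
\end{thm}

\begin{proof}
Passing to an elementary extension, we may assume that $\mc R$ is sufficiently saturated. Let $C_0\subseteq\dots\subseteq C_r$ be a chain in $R$, and let $D\subseteq R$ be a nonempty discrete definable set, of burden $e$. For any $m\geq1$, the sets
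\[
C_r^{\,l}\times C_i\times C_0^{\,m-l-1}\qquad(0\leq l<m,\ 0\leq i\leq r),
\]
listed in increasing order without repetitions, form a chain of length $mr$ in $R^m$. Also $D^m$ is discrete and has burden at least $me$. By Lemmas~\ref{open_pattern} and~\ref{discrete_rows},
\[
\bdn(R^m)\geq m(r+e).
\]
The case $m=1$ shows that $h$ and $d$ are finite and proves (1). From now on take $r=h$ and $e=d$.

Suppose that $X\subseteq R^m$ is definable and not generically periodic, and that $x+y\in X$ is NIP. Then each $\theta_F$ is NIP as well, so by Proposition~\ref{key} some NIP formula is pervasive on some box. By Lemmas~\ref{extra_row} and~\ref{discrete_rows},
\begin{equation}\label{plus_one}
\bdn(R^m)\geq m(h+d)+1 .
\end{equation}
The case $m=1$ proves (3).

For (2) we may assume that $\dprk(\mc R)$ is finite, so that $\mc R$ is NIP and its dp-rank equals its burden. If $w=0$, we are done by (1). If $w=1$, then \eqref{plus_one} holds for some $m$, and Fact~\ref{basic} gives
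\[
m\cdot\dprk(\mc R)\geq\dprk(R^m)=\bdn(R^m)>m(h+d).
\]
So $\dprk(\mc R)\geq h+d+1$.
\end{proof}

\begin{cor}\label{trichotomy}
Let $\mc R$ be an expansion of a divisible OAG. Suppose that $k$ of the following three kinds of subsets of $R$ have a definable instance: infinite discrete sets, sets which are dense and codense in an interval, and Cantor-like sets. Then $\dprk(\mc R)\geq k+1$. In particular, in dp-rank $2$ at most one kind occurs.
\end{cor}

\begin{proof}
We may assume that the dp-rank is finite. Each of the three properties is preserved in elementary extensions. An infinite discrete set gives $d\geq1$. By divisibility, a dense-codense set gives $w=1$. A Cantor-like set $C$ gives $h\geq2$, since $\{c\}\subseteq C\subseteq R$ is a chain for any $c\in C$. As $h\geq1$ in any case, $h+d+w\geq k+1$.
\end{proof}

In dp-rank $2$ the invariants also describe the other definable sets. Part (1) below removes the hypothesis of definable completeness from \cite[Corollary~2.10]{DG}.

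\begin{cor}\label{structure}
Let $\mc R$ be an expansion of a divisible OAG of dp-rank $2$.
\begin{enumerate}
\item If an infinite discrete subset of $R$ is definable, then the boundary of every definable subset of $R$ is discrete.
\item If a Cantor-like subset of $R$ is definable, then the boundary of every definable subset of $R$ is either finite or the union of a finite set and a Cantor-like set.
\item If a definable set is dense and codense in an interval, then every nowhere dense definable subset of $R$ is finite.
\end{enumerate}
In cases (1) and (2), no definable subset of any $R^m$ is dense and codense in a box.
\end{cor}

\begin{proof}
By Theorem~\ref{main}(2), the invariants $(h,d,w)$ in the three cases are $(1,1,0)$, $(2,0,0)$ and $(1,0,1)$. This gives the last sentence. It also shows that boundaries of definable sets are nowhere dense in cases (1) and (2).

Let $Z\subseteq R$ be closed, definable and nowhere dense. If $h=1$, then $Z$ is discrete, because a nonisolated point $c$ would give a chain $\{c\}\subseteq Z\subseteq R$. If $d=0$, then $Z$ has finitely many isolated points, and removing them leaves a set which is empty or Cantor-like. The three statements follow.
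\end{proof}

\section{Theories with prescribed invariants and rank}

Fix integers $h\geq1$, $d\geq0$ and $w\in\{0,1\}$. We will construct expansions of divisible OAGs with invariants $(h,d,w)$ and with:
\begin{itemize}
\item dp-rank exactly $h+d+w$;
\item burden exactly $h+d$; and
\item any prescribed larger finite dp-rank or burden.
\end{itemize}
In the first two constructions we only need an upper bound for the rank and lower bounds for the invariants, since Theorem~\ref{main} then forces equality.

The first construction takes place in a power of a dp-minimal field. Recall that the \emph{Shelah expansion} of a structure $\mc M$ has a predicate for the trace on $M$ of each relation definable in an elementary extension of $\mc M$.

\begin{fact}[\cite{Shelah}; see {\cite[Fact~2.7]{DG}}]\label{shelah}
The Shelah expansion of an NIP structure is NIP and has the same dp-rank.
\end{fact}

Let $L=\R((t^{\Q}))$ be the field of Hahn series, ordered so that $t$ is a positive infinitesimal, and let $v$ be its valuation. Let $\Bbbk$ be the field of real algebraic numbers, and let
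\[
K=\bigcup_{N\geq1}\Bbbk((t^{1/N}))\subseteq L
\]
be the field of Puiseux series over $\Bbbk$. Both $K$ and $L$ are real closed, so $K\prec L$. Let $\mc K$ be the Shelah expansion of the ordered field $K$. Since o-minimal structures are dp-minimal, $\mc K$ has dp-rank $1$.

\begin{prop}\label{dp_example}
There is an expansion $\mc G_{h,d,w}$ of a divisible OAG with invariants $(h,d,w)$ and dp-rank $h+d+w$. It defines a Cantor-like set if $h\geq2$, and a set which is dense and codense in an interval if $w=1$.
\end{prop}

\begin{proof}
Fix a transcendental real number $\tau$. For $0\leq i\leq h$ put
\[
E_i=K+\tau K+\dots+\tau^{i-1}K\subseteq L,\qquad \Lambda_i=\Bbbk+\tau\Bbbk+\dots+\tau^{i-1}\Bbbk\subseteq\R,
\]
where $E_0=\Lambda_0=\{0\}$. Comparing coefficients shows that $1,\tau,\dots,\tau^{h-1}$ are linearly independent over $K$. The exponents of a series in $E_h$ have bounded denominators, so
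\[
\alpha=\sum_{j\geq1}t^{\,j+1/j}
\]
is not in $E_h$. Let $E=E_h$ if $w=0$, and $E=E_h+\alpha K$ if $w=1$. Then $E$ is a $K$-vector space of dimension $h+w$, and we order it as a subgroup of $L$. The sets $\{x\in E:v(x)>q\}$, for $q\in\Q$, form a basis of neighborhoods of $0$ in $E$. In particular, each coefficient of $x$ is a locally constant function of $x\in E$.

Let $C_i$ be the closure of $E_i$ in $E$. It is a subgroup, and all coefficients of its elements lie in $\Lambda_i$. For $i<h$, the elements $\tau^it^q$ belong to $C_{i+1}\setminus C_i$ and tend to $0$ as $q\to\infty$. So the subgroup $C_i$ is not open in $C_{i+1}$, and therefore has empty interior in it. If $h\geq2$, then $C_1$ is Cantor-like: it is closed and nowhere dense, and it has no isolated points because it contains every $t^q$. If $w=1$, then $E_h$ is dense in $E$, because $\alpha x$ is a limit of elements of $K$ for each $x\in K$. Being a proper subgroup, $E_h$ is then also codense.

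Let $G=K^d\times E$ with the lexicographic order. This is a divisible OAG in which $\{0\}\times E$ is an open convex subgroup and $K^d\times\{0\}$ is discrete. Use the basis $1,\tau,\dots,\tau^{h-1}$ of $E$, together with $\alpha$ if $w=1$, to identify $G$ with $K^n$, where $n=h+d+w$. Addition on $G$ and the subspaces $\{0\}\times E_i$ are definable in $\mc K$. So is the order: the sign of an element of $E$ is the sign of a fixed linear form, with coefficients in $L$, in its coordinates, and $K\prec L$.

Let $\mc G_{h,d,w}$ be $G$ with a predicate for every relation on $G$ which is definable in $\mc K$. By Fact~\ref{basic}(2),
\[
\dprk(\mc G_{h,d,w})\leq\dprk(K^n)\leq n .
\]
Let $(h',d',w')$ be its invariants. The sets $\{0\}\times C_i$ form a chain, so $h'\geq h$. The coordinates of $K^d\times\{0\}$ give an inp-pattern of depth $d$ in this set, so $d'\geq d$. The set $\{0\}\times E_h$ shows that $w'\geq w$. By Theorem~\ref{main},
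\[
n\leq h'+d'+w'\leq\dprk(\mc G_{h,d,w})\leq n,
\]
and so equality holds throughout.
\end{proof}

Taking $h\in\{1,2\}$ and $d,w\in\{0,1\}$, we see that Corollary~\ref{trichotomy} is sharp for each of the eight possible combinations of the three kinds of sets.

To obtain $w=1$ without raising the burden we add a generic predicate, as in \cite[Section~3]{DG}. We need the following results of Chatzidakis and Pillay.

\begin{fact}[{\cite[2.4--2.6]{CP}}]\label{generic}
Let $T$ be a complete $\mc L$-theory which eliminates quantifiers and $\exists^\infty$, and let $P$ be a new unary predicate. Regarded as an $\mc L(P)$-theory, $T$ has a model companion $T_P$. Two tuples $a$ and $b$, in possibly different models of $T_P$, have the same type if and only if there is an $\mc L(P)$-isomorphism $\acl_{\mc L}(a)\to\acl_{\mc L}(b)$ which sends $a$ to $b$.
\end{fact}

Chernikov \cite[Theorem~7.3]{Chernikov} proved that a generic predicate preserves $\mathrm{NTP}_2$ when algebraic closure has the exchange property. The next lemma uses a similar amalgamation, but it relies on finite dp-rank and the ordering in place of exchange.

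\begin{lem}\label{generic_burden}
Let $T$ be as in Fact~\ref{generic}. Suppose that its models are linearly ordered and have dp-rank at most $n$. Then every model of $T_P$ has burden at most $n$.
\end{lem}

\begin{proof}
Suppose that a saturated model $(M,P)$ of $T_P$ has an inp-pattern of depth $n+1$. Take its rows to be mutually indiscernible and indexed by $\Q$, and let $a\in M$ realize the path with all indices $0$. Since $T$ has dp-rank at most $n$, there is a row $\{\varphi(x;b_j):j\in\Q\}$ such that $(b_j)_{j\in\Q}$ is $\mc L$-indiscernible over $a$.

Because of the ordering, $\acl_{\mc L}=\dcl_{\mc L}$. Put $A=\dcl_{\mc L}(b_j:j\in\Q)$ and $B_j=\dcl_{\mc L}(a,b_j)$. Let $\sigma_j:B_0\to B_j$ be the $\mc L$-elementary bijection which sends $(a,b_0)$ to $(a,b_j)$. For $e,e'\in B_0$ we claim:
\begin{itemize}
\item[(i)] if $\sigma_i(e)=\sigma_j(e')$, then $e=e'$;
\item[(ii)] if $\sigma_j(e)\in A$, then $\sigma_j(e)\in P\Leftrightarrow e\in P$.
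\end{itemize}
Write $e=f(a,b_0)$ and $e'=f'(a,b_0)$, where $f$ and $f'$ are functions defined in $\mc L$ without parameters.

In (i) we may assume $i<j$. Then $f(a,b_i)=f'(a,b_j)$, and by indiscernibility over $a$ this holds for every pair of indices $i<j$. Hence
\[
e=f(a,b_0)=f'(a,b_1)=f(a,b_{-1})=f'(a,b_0)=e'.
\]
In (ii) we have $f(a,b_j)=g(b_{j_1},\dots,b_{j_s})$ for some function $g$ defined in $\mc L$ without parameters. Shifting all indices by $-j$ and using $\mc L$-indiscernibility over $a$, we get $e=g(b_{j_1-j},\dots,b_{j_s-j})$. Now (ii) follows from the $\mc L(P)$-indiscernibility of the row over $\emptyset$.

Define
\[
P'=(P\cap A)\cup\bigcup_{j\in\Q}\sigma_j(P\cap B_0).
\]
By (i) and (ii), $P'\cap A=P\cap A$ and $P'\cap B_j=\sigma_j(P\cap B_0)$ for all $j$. Embed $(M,P')$ in a model $\mc N$ of $T_P$. The embedding is $\mc L$-elementary by quantifier elimination. By Fact~\ref{generic}, the sequence $(b_j)$ has the same type in $\mc N$ as in $(M,P)$, so the row is still $k$-inconsistent in $\mc N$ for some $k$. By the same fact, each $(a,b_j)$ has in $\mc N$ the type that $(a,b_0)$ has in $(M,P)$. So $a$ satisfies the entire row in $\mc N$, a contradiction.
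\end{proof}

\begin{prop}\label{burden_example}
There is an expansion of a divisible OAG with invariants $(h,d,1)$ and burden $h+d$ which defines a dense and codense subset of the group. If $h\geq2$, it also defines a Cantor-like set.
\end{prop}

\begin{proof}
Let $T=\Th(\mc G_{h,d,0})$. It has dp-rank $h+d$, and it eliminates quantifiers by the choice of language.

We check that $T$ eliminates $\exists^\infty$. By Theorem~\ref{main}, $d(\mc K)=0$. Finite sets are discrete, and discreteness is a first-order condition. So by compactness, the finite members of a $\mc K$-definable family of subsets of $K$ have bounded size. Taking coordinate projections, we get the same for subsets of $K^{h+d}$, as required.

Let $\mc M$ be a saturated model of $T_P$. Every interval gains new points in some elementary extension of the $\mc L$-reduct, and $P$ may be extended to those points in any way. Since $\mc M$ is existentially closed, $P$ is dense and codense. So $\mc M$ has invariants $(h',d',1)$ with $h'\geq h$ and $d'\geq d$, and it defines a Cantor-like set if $h\geq2$. By Theorem~\ref{main} and Lemma~\ref{generic_burden},
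\[
h+d\leq h'+d'\leq\bdn(\mc M)\leq h+d .\qedhere
\]
\end{proof}

It remains to raise the rank while keeping the invariants fixed. For this we use a special case of a theorem of Touchard.

\begin{fact}[{\cite[Section~2]{Touchard}}]\label{exact}
Let $0\to A\to B\to Q\to0$ be an exact sequence of torsion-free divisible Abelian groups, viewed as a three-sorted structure. Expand the sorts $A$ and $Q$ separately to structures $\mc A$ and $\mc Q$. Then the largest burden of a sort in the resulting structure is $\max(\bdn(\mc A),\bdn(\mc Q))$.
\end{fact}

\begin{lem}\label{padding}
Let $\mc A$ and $\mc Q$ be expansions of divisible OAGs, both of finite burden. Then there is an expansion $\mc B$ of a divisible OAG which has the same invariants as $\mc A$ and has burden $\max(\bdn(\mc A),\bdn(\mc Q))$. If $\mc A$ and $\mc Q$ are NIP, so is $\mc B$.
\end{lem}

\begin{proof}
Let $B=Q\times A$ with the lexicographic order, and identify $A$ with $\{0\}\times A$. The structure $\mc B$ consists of the ordered group $B$, a predicate for $A$, the relations of $\mc A$ on $A$, and the preimages of the relations of $\mc Q$ under the projection $B\to Q$. (The subgroup $Q\times\{0\}$ is not named.) The order on $B$ is definable from the orders on $A$ and $Q$. Since $A$ is a definable subset of $B$ and $Q$ is a definable quotient, Fact~\ref{exact} gives the burden of $\mc B$.

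The structure $\mc B$ is definable in the disjoint union of $\mc A$ and $\mc Q$, which gives the statement about NIP. We may assume that this disjoint union is sufficiently saturated. Each of its formulas is equivalent to a Boolean combination of formulas of $\mc A$ and formulas of $\mc Q$. So if $X\subseteq B^m$ is definable, each fiber $X_q\subseteq A^m$, for $q\in Q^m$, is definable in $\mc A$. Moreover, as $X$ runs through a definable family, these fibers are instances of finitely many formulas of $\mc A$. In particular, a definable subset of $A$ has the same burden in $\mc A$ and in $\mc B$.

The cosets $\{q\}\times A^m$ are clopen in $B^m$. So $X$ is dense and codense in a box if and only if some $X_q$ is, and hence $w(\mc B)=w(\mc A)$. A chain in $A$ is a chain in $B$. Conversely, given a chain in $B$, its fibers over any $q$ with $(C_0)_q\neq\emptyset$ form a chain in $A$. Hence $h(\mc B)=h(\mc A)$.

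Clearly $d(\mc B)\geq d(\mc A)$. Let $D\subseteq B$ be discrete and definable over $(q_1,a_1),\dots,(q_s,a_s)$, and let $Q_0$ be the $\Q$-span of $q_1,\dots,q_s$. For any $\Q$-linear $\lambda:Q\to A$ which vanishes on $Q_0$, the map $(q,a)\mapsto(q,a+\lambda(q))$ is an automorphism of $\mc B$ fixing the parameters. If $D$ had a point $(q,a)$ with $q\notin Q_0$, it would therefore contain the open set $\{q\}\times A$, which is impossible. So the projection of $D$ to $Q$ is countable, and by saturation it is finite. Thus $D$ is a finite union of translates of discrete definable subsets of $A$, and $\bdn(D)\leq d(\mc A)$.
\end{proof}

\begin{thm}\label{classification}
Let $h\geq1$, $d\geq0$, $w\in\{0,1\}$ and $n$ be integers.
\begin{enumerate}
\item There is an expansion of a divisible OAG with invariants $(h,d,w)$ and dp-rank $n$ if and only if $n\geq h+d+w$.
\item There is an expansion of a divisible OAG with invariants $(h,d,w)$ and burden $n$ if and only if $n\geq h+d$.
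\end{enumerate}
\end{thm}

\begin{proof}
The conditions are necessary by Theorem~\ref{main}. For sufficiency, apply Lemma~\ref{padding} with $\mc Q=\mc G_{n,0,0}$, which has dp-rank and burden $n$. In (1), take $\mc A=\mc G_{h,d,w}$; the result is NIP, so its dp-rank equals its burden. In (2), take $\mc A=\mc G_{h,d,0}$ if $w=0$, and the structure of Proposition~\ref{burden_example} if $w=1$.
\end{proof}

The case $h=2$, $d=0$ of Proposition~\ref{burden_example} is a divisible OAG of burden $2$ which defines both a Cantor-like set and a dense-codense set. Together with Corollary~\ref{trichotomy}, this settles both versions of \cite[Question~2.27]{DG}. By Theorem~\ref{main}(3), in every such example the translates of the dense-codense set have the independence property.

\end{document}
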